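# Perfect tangles from difference constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bereg, Holroyd, Nachmanson and Pupyrev proved that a permutation has a perfect tangle if and only if it has a balanced marking, and that such a tangle can be found in polynomial time. We give a short, self-contained proof of both results. It passes through a third equivalent condition: the solvability of a system of difference constraints, two for each inversion. A solution gives the position and time of every swap by an explicit formula. The running time drops from $O(n^5)$ to $O(n^3)$.

## 1. Introduction

### Definitions

Fix a permutation $\pi$ of $\{1,\dots,n\}$ in one-line notation, and let $p(e)=\pi^{-1}(e)$ be the position of $e$. We say that $a$ *precedes* $b$ if $p(a)<p(b)$. We write $a\succ b$ if $(a,b)$ is an *inversion*, that is, if $a$ precedes $b$ and $a>b$. This relation is transitive. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. The following notions are from [1].

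A *tangle* for $\pi$ is a sequence of permutations from $\pi$ to the identity, in which each time step swaps some disjoint pairs of adjacent elements. It is *perfect* if

- no pair is swapped twice, and
- the right moves of each element occur at consecutive times, and so do its left moves.

In the usual drawing, the second condition says that each path has at most one segment in each diagonal direction. A permutation is *perfect* if it has a perfect tangle.

An element $e$ is a *switchback* if $a\succ e\succ b$ for some $a,b$. A *marking* labels each switchback $LR$ or $RL$. We identify a marking with the set $S$ of switchbacks labelled $LR$. (In [1] the other elements also carry labels, but these are determined by $\pi$.)

A *rec* is a quadruple $(a,b,c,d)$ appearing in this order in $\pi$, with $\min(a,b)>\max(c,d)$.

- Its *left switchbacks* are the $e\notin S$ strictly between $a$ and $b$ in position and strictly between $c$ and $d$ in value.
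- Its *right switchbacks* are the $e\in S$ strictly between $c$ and $d$ in position and strictly between $a$ and $b$ in value.

Such elements are automatically switchbacks. The rec is *regular* if $a<b$ and $c<d$. The marking $S$ is *balanced* if every regular rec has equally many left and right switchbacks, and every other rec has none of either kind.

### Previous results

Bereg, Holroyd, Nachmanson and Pupyrev proved that $\pi$ is perfect if and only if it has a balanced marking [1, Theorem 3]. From this they obtained a polynomial-time algorithm that finds a perfect tangle or reports that none exists [1, Theorem 2]. They give a running time of $O(n^5)$ and state their belief that $O(n^3)$ is possible.

Their proof of the characterization uses an auxiliary theorem and six lemmas. It first repairs the marking to make it "aligned". It then removes one swap, shows that balance and alignment survive, and reattaches the swap by a geometric case analysis. The algorithm needs five further lemmas, two further notions of balance, and maximum vertex-weighted matching.

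The same authors later called the characterization "surprisingly complex" [2]. Subsequent work on tangles [2, 3] treats other questions, and I know of no other proof.

### What is new

For any elements $a,b$, possibly equal, put
$$I(a,b)=\{e: a\succ e\succ b\},\qquad W(a,b)=\{e: p(e)<p(a),\ e<b\},\qquad q(a,b)=|W(a,b)|.$$

**Theorem 1.** *The following are equivalent.*

**(A)** *$\pi$ is perfect.*

**(B)** *$\pi$ has a balanced marking.*

**(C)** *There are functions $u,v:\{1,\dots,n\}\to\mathbb Z$ such that*
$$0\le q(a,b)+u(a)+v(b)\le |I(a,b)|\qquad\text{whenever } a\succ b .$$

**Theorem 2.** *In time $O(n^3)$ one can decide whether $\pi$ is perfect and, if so, output a perfect tangle.*

The equivalence of (A) and (B) is the theorem of [1]. The new contributions are condition (C), the proof, the formula (7) for the tangle, and the cubic bound.

The simplification comes from the fact that (C) mentions no marking. A given balanced marking need not belong to any tangle, which is why [1] has to repair it. We use it only to solve (C). The solution then defines a new marking that needs no repair. All swap times are written down at once, so no drawing has to be adjusted. The algorithm is one shortest-path computation. The proof of Theorem 1 uses no outside result.

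Two ingredients are not new. Swapping a right-moving element with a left-moving neighbour, as in Step 2 of Section 5, is also the basic step in [1]. Section 4 is an instance of the standard fact that 4-cycles generate all cycles of a chordal bipartite graph; we prove directly the case we need.

## 2. Two counting identities

For a marking $S$, define a function on inversions by
$$h_S(a,b)=|S\cap I(a,b)|-q(a,b).$$
Call a real function on inversions *additive* if it is a function of $a$ plus a function of $b$. Lemma 3 says that, up to an additive function, $h_S(a,b)$ is the position at which $a$ and $b$ swap. Lemma 4 relates $h_S$ to balance.

A *sorting* is a sequence of single adjacent swaps from $\pi$ to the identity that swaps each inversion once and no other pair. The swap $(a,b)$, where $a\succ b$, moves $a$ right and $b$ left. Let $x(a,b)$ be the position of $a$ just before this swap.

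A sorting *follows* $S$ if every element of $S$ makes all its left moves before its right moves, and every other element makes all its right moves before its left moves. Put
$$\alpha(a)=p(a)-[a\in S]\cdot|\{e:e\succ a\}|,\qquad \beta(b)=q(b,b)+[b\notin S]\cdot|\{e:b\succ e\}|.$$

**Lemma 3.** *Suppose a sorting follows $S$, and let $a\succ b$.*

*(i) Let $e\in I(a,b)$. If $e\in S$, the swaps $(a,e),(a,b),(e,b)$ occur in this order, and $e$ is to the left of $a$ and $b$ when they swap. If $e\notin S$, the order is reversed and $e$ is to their right.*

*(ii) $x(a,b)=\alpha(a)+\beta(b)+h_S(a,b)$.*

*Proof.* (i) The element $e$ starts between $a$ and $b$. When these swap they are adjacent. So either $e$ is to their left and has swapped with $a$ but not $b$, or it is to their right and has swapped with $b$ but not $a$. The swap with $a$ moves $e$ left and the swap with $b$ moves it right. Hence the first case holds exactly when $e\in S$.

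(ii) Before the swap $(a,b)$, the element $a$ has made all its left moves if $a\in S$, and none otherwise. So $x(a,b)-\alpha(a)$ is the number of elements $e\prec a$ that $a$ has already passed. The elements $e\prec a$ other than $b$ are of four kinds.

- $p(e)<p(b)$ and $e>b$. These form $I(a,b)$. By (i), those in $S$ have been passed and the others have not.
- $p(e)<p(b)$ and $e<b$. There are $q(b,b)-q(a,b)$ of these. They always stay left of $b$, so all have been passed.
- $p(e)>p(b)$ and $e>b$. These always stay right of $b$, so none has been passed.
- $p(e)>p(b)$ and $e<b$. These are all the $e\prec b$. By (i) applied to $a\succ b\succ e$, they have been passed exactly when $b\notin S$.

The total is $\beta(b)+h_S(a,b)$. ∎

Given a rec $(a,b,c,d)$ and a function $\varphi$ on inversions, write
$$\Delta\varphi=\varphi(a,c)-\varphi(a,d)-\varphi(b,c)+\varphi(b,d).$$
If $\varphi$ is additive, then $\Delta\varphi=0$.

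**Lemma 4.** *If a rec $(a,b,c,d)$ has $\lambda$ left and $\rho$ right switchbacks under $S$, then*
$$\Delta h_S=\operatorname{sgn}(b-a)\,\rho-\operatorname{sgn}(d-c)\,\lambda .$$

*Proof.* For an inversion $y\succ z$, let $E(y,z)=\{e:p(e)>p(z),\ e>y\}$. The elements satisfying neither $y\succ e$ nor $e\succ z$ form the disjoint union of $W(y,z)$ and $E(y,z)$. By inclusion–exclusion,
$$[e\in I(y,z)]=[y\succ e]+[e\succ z]-1+[e\in W(y,z)]+[e\in E(y,z)].$$
Sum over $e\in S$ and subtract $q(y,z)$. This shows that $h_S$ differs from $|E\cap S|-|W\setminus S|$ by an additive function. Finally,
$$\Delta|E\cap S|=\sum_{e\in S}\bigl([e>a]-[e>b]\bigr)\bigl([p(e)>p(c)]-[p(e)>p(d)]\bigr)=\operatorname{sgn}(b-a)\,\rho,$$
$$\Delta|W\setminus S|=\sum_{e\notin S}\bigl([p(e)<p(b)]-[p(e)<p(a)]\bigr)\bigl([e<d]-[e<c]\bigr)=\operatorname{sgn}(d-c)\,\lambda .$$
The elements $a,b,c,d$ themselves contribute $0$ to both sums. ∎

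## 3. Proof that (A) implies (B)

List the swaps of a perfect tangle in time order, breaking ties arbitrarily. This gives a sorting. It follows the marking $S$ consisting of the switchbacks that move left first.

Let $t(a,b)$ be the time of the swap $(a,b)$ in the tangle. The right moves of $a$ occur at consecutive times, so $x(a,b)-t(a,b)$ depends only on $a$. Likewise $x(a,b)+t(a,b)$ depends only on $b$. Hence $x$ is additive, and by Lemma 3(ii) so is $h_S$. By Lemma 4, every rec $(a,b,c,d)$ satisfies
$$\operatorname{sgn}(b-a)\,\rho=\operatorname{sgn}(d-c)\,\lambda .$$
For a regular rec this gives $\lambda=\rho$. If the two signs differ, it gives $\lambda=\rho=0$.

The remaining case is $a>b>c>d$, where again $\lambda=\rho$. Suppose there are a left switchback $e$ and a right switchback $f$. Both lie in $I(a,d)$, so by Lemma 3(i), $f$ is to the left of $e$ when $a$ and $d$ swap. But $e$ precedes $f$ and $e<c<b<f$, so $e$ and $f$ never swap. This contradiction shows that $\lambda=\rho=0$. Thus $S$ is balanced. ∎

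## 4. Proof that (B) implies (C)

Let $S$ be balanced and write $h=h_S$. By Lemma 4, $\Delta h=0$ for every rec. We find integers with $h(a,b)=u(a)+v(b)$ for all $a\succ b$. This suffices, because then $q(a,b)+u(a)+v(b)=|S\cap I(a,b)|$.

Process $a=n,n-1,\dots,1$ in turn. At stage $a$ we define $u(a)$, and all still undefined $v(d)$ with $d\prec a$, so that $h(a,d)=u(a)+v(d)$ for every $d\prec a$.

Let $D$ be the set of $d\prec a$ for which $v(d)$ is already defined. If $D$ is empty, put $u(a)=0$. Otherwise let $c$ be the element of $D$ that comes first in $\pi$. Since $v(c)$ is defined, $b\succ c$ for some $b>a$. For any other $d\in D$ we have $b>a>d$ and $p(b)<p(c)<p(d)$. So $(a,b,c,d)$ or $(b,a,c,d)$ is a rec, and
$$h(a,d)-h(a,c)=h(b,d)-h(b,c)=v(d)-v(c).$$
Thus $h(a,d)-v(d)$ is constant on $D$, and we let $u(a)$ be this constant.

In either case, put $v(d)=h(a,d)-u(a)$ for the remaining $d\prec a$. After the last stage, set any undefined values of $v$ to $0$. ∎

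## 5. Proof that (C) implies (A)

Let $u,v$ satisfy (C). For all $a,b$, including $a=b$, put $N(a,b)=q(a,b)+u(a)+v(b)$. Define a marking by
$$S=\{e: e\text{ is a switchback and }N(e,e)<0\}.\tag{1}$$

### Step 1: two properties of the marking

We claim that for every inversion $a\succ b$,
$$N(a,b)=|S\cap I(a,b)|,\tag{2}$$
$$\text{if } e,f\in I(a,b),\ \ p(e)<p(f),\ \ e<f\ \text{ and } f\in S,\ \text{ then } e\in S.\tag{3}$$

Write $I=I(a,b)$ and $\delta=N(a,b)-|S\cap I|$, and use induction on $|I|$. For $e\in I$, let
$$I^-_e=\{f\in I:p(f)<p(e),\ f<e\},\qquad I^+_e=\{f\in I:p(f)>p(e),\ f>e\}.$$
Then $I$ is the disjoint union of $I(a,e)$, $I(e,b)$, $I^-_e$, $I^+_e$ and $\{e\}$. Moreover,
$$N(a,b)-N(a,e)-N(e,b)+N(e,e)=|I^-_e|.\tag{4}$$
Indeed, $u$ and $v$ cancel, and the four $q$-terms count the $f$ with $p(a)\le p(f)<p(e)$ and $b\le f<e$. Neither $a$ nor $b$ qualifies, so these $f$ form $I_e^-$.

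By induction, (2) holds for $(a,e)$ and $(e,b)$. Substituting in (4) gives, for every $e\in I$,
$$\delta=|I^-_e\setminus S|-|I^+_e\cap S|+\varepsilon(e),\qquad\text{where }\varepsilon(e)=-N(e,e)-[e\in S].\tag{5}$$
By (1) and integrality, $\varepsilon(e)\ge0$ if $e\in S$, and $\varepsilon(e)\le 0$ if $e\notin S$.

- We have $\delta\ge0$. If $I\cap S$ is empty, this is the lower bound in (C). Otherwise apply (5) to $e=\max(I\cap S)$, for which $I^+_e\cap S$ is empty.
- We have $\delta\le0$. If $I\setminus S$ is empty, this is the upper bound in (C). Otherwise apply (5) to $e=\min(I\setminus S)$, for which $I^-_e\setminus S$ is empty.

This proves (2), including the base case $I=\emptyset$.

For (3), we may take $f$ to be the largest element of $I^+_e\cap S$. Then $I^+_f\cap S$ is empty, so (5) applied to $f$ gives $0=\delta\ge|I^-_f\setminus S|$. Since $e\in I^-_f$, we get $e\in S$.

### Step 2: a sorting that follows the marking

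We build a sorting greedily, always swapping an element with a smaller right neighbour. So the inversions of the current permutation $\sigma$ are the inversions of $\pi$ not yet swapped. An element has a right move pending if a smaller element is to its right in $\sigma$, and a left move pending if a larger one is to its left.

Call an element with a pending move *rightbound* or *leftbound*, as follows. If all its pending moves have the same direction, use that direction. If it has both kinds, it is leftbound when it belongs to $S$, and rightbound otherwise. We only swap a rightbound element with a smaller leftbound right neighbour. If this process reaches the identity, the resulting sorting follows $S$.

Suppose $\sigma$ is not the identity. Its first misplaced element is rightbound. Let $e$ be the last rightbound element of $\sigma$, let $f$ be its right neighbour, and let $b<e$ be an element to the right of $e$. Then $f$ has a pending move: with $e$ if $f<e$, and with $b$ if $f>e$. So $f$ is leftbound. If $f<e$, we swap them and continue.

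Suppose instead that $e<f$. Choose $a>f$ to the left of $f$. Then $a,e,f,b$ appear in this order in $\sigma$, and $b<e<f<a$. So $e,f\in I(a,b)$, and both have pending moves of both kinds. Hence $e\notin S$ and $f\in S$. Since $e\notin S$ still has a right move pending, it has never moved left. In particular it has not swapped with the larger element $f$, so $p(e)<p(f)$. This contradicts (3). Thus the process reaches the identity.

### Step 3: timing the swaps

With $\alpha,\beta$ defined from the marking (1), put
$$U=u+\alpha,\qquad V=v+\beta.\tag{6}$$
By (2), $h_S(a,b)=u(a)+v(b)$. So Lemma 3(ii), applied to the sorting of Step 2, gives the first formula below. The second defines the time of each swap:
$$x(a,b)=U(a)+V(b),\qquad t(a,b)=V(b)-U(a).\tag{7}$$

From one right move of $a$ to the next, $x$ increases by $1$, and so does $t=x-2U(a)$. From one left move of $b$ to the next, $x$ decreases by $1$, so $t=2V(b)-x$ again increases by $1$.

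Now compare a left move $(a,e)$ and a right move $(e,b)$ of the same element. If $e\in S$, then by Lemma 3(i) the sorting contains $(a,e),(a,b),(e,b)$ in this order. The first two are right moves of $a$, and the last two are left moves of $b$. Therefore
$$t(a,e)<t(a,b)<t(e,b).$$
If $e\notin S$, both the order and the inequalities are reversed. So $t$ strictly increases along the moves of each element.

For each integer $\tau$ in increasing order, perform simultaneously all swaps with $t=\tau$. By the previous paragraph, they involve disjoint pairs. By induction on $\tau$, when the swap $(a,b)$ is due, $a$ and $b$ have each made exactly the moves they make before it in the sorting. They therefore stand in the adjacent positions $x(a,b)$ and $x(a,b)+1$, and the swap is legal.

This gives a tangle for $\pi$. No pair is swapped twice, and each element's moves in a given direction occur at consecutive times. So the tangle is perfect, and Theorem 1 is proved. ∎

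## 6. The algorithm

*Proof of Theorem 2.* Prefix sums give all values of $q$ in time $O(n^2)$. For $a\succ b$, inclusion–exclusion gives
$$|I(a,b)|=q(b,a)-q(a,a)-q(b,b)+q(a,b).$$

Condition (C) is a system of difference constraints in $u$ and $-v$, which we solve in the standard way [4, §24.4]. Take two vertices $e_R,e_L$ for each element $e$. For each inversion $a\succ b$, add

- an arc $a_R\to b_L$ of length $q(a,b)$, and
- an arc $b_L\to a_R$ of length $|I(a,b)|-q(a,b)$.

Set $\phi(e_R)=u(e)$ and $\phi(e_L)=-v(e)$. Then (C) says that along each arc, $\phi$ increases by at most the length of the arc.

A cycle of negative length makes this impossible. If there is none, add a source with an arc of length $0$ to every vertex. The distances from the source then form an integer solution. The graph has $O(n)$ vertices and $O(n^2)$ arcs, so the Bellman–Ford algorithm finds these distances or detects a negative cycle in time $O(n^3)$.

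Given a solution, formulas (1), (6) and (7) list the position and time of every swap in time $O(n^2)$. Step 2 need not be run. Arc lengths are $O(n)$ in absolute value, so all distances and times are $O(n^2)$. The tangle can therefore also be written out as a full sequence of permutations in time $O(n^3)$. ∎

**A faster randomized version.** Bringmann, Cassis and Fischer [5, Theorem 1] give a Las Vegas algorithm that finds a shortest-path tree or a negative cycle. On a graph with $k$ vertices, $m$ arcs and integer lengths at least $-M$, its expected time is $O((m+k\log\log k)\log^2k\,\log(kM))$. Using it in place of Bellman–Ford gives expected time $O(n^2\log^3 n)$, with the tangle output as a list of swaps.

## 7. Examples

**A perfect permutation.** For $\pi=4231$, take $u(2)=u(3)=-1$, $v(1)=1$, and all other values $0$. This solves (C). Then (1) gives $S=\{2\}$, and (7) gives the perfect tangle
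$$4231\to2413\to2143\to1234.$$

**A permutation that is not perfect.** Take $\pi=7324651$, an example from [1], and write $w(a,b)=u(a)+v(b)$. Condition (C) would force both
$$w(7,1)=w(7,2)+w(3,1)-w(3,2)\le 1+1-0=2$$
and
$$w(7,1)=w(7,5)+w(6,1)-w(6,5)\ge 0+0+3=3.$$

**Direct tangles.** A tangle is *direct* if each path has at most one non-vertical segment. We also recover [1, Theorem 1]: a permutation has a direct tangle if and only if it avoids the pattern $321$. Avoiding $321$ means having no switchback. In that case the empty marking is balanced, so there is a perfect tangle. Each element moves in at most one direction in it, so it is direct. Conversely, a switchback must move in both directions in every tangle.

## References

[1] S. Bereg, A. E. Holroyd, L. Nachmanson and S. Pupyrev, *Drawing permutations with few corners*, Graph Drawing (GD 2013), Lecture Notes in Computer Science 8242, Springer, 2013. arXiv:1306.4048. Theorem numbers refer to the arXiv version.

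[2] S. Bereg, A. E. Holroyd, L. Nachmanson and S. Pupyrev, *Representing permutations with few moves*, SIAM J. Discrete Math. 30 (2016). arXiv:1508.03674.

[3] O. Firman, P. Kindermann, B. Klemz, A. Ravsky, A. Wolff and J. Zink, *Deciding the feasibility and minimizing the height of tangles*, J. Graph Algorithms Appl. 29 (2025), 135–158. arXiv:2312.16213.

[4] T. H. Cormen, C. E. Leiserson, R. L. Rivest and C. Stein, *Introduction to Algorithms*, 3rd ed., MIT Press, 2009.

[5] K. Bringmann, A. Cassis and N. Fischer, *Negative-weight single-source shortest paths in near-linear time: now faster!*, FOCS 2023, 515–538. arXiv:2304.05279.
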